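\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}

\title{Circular Planar Electrical Networks:\\ Weak Separation, Clusters, and Positivity Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alman-Lian-Tran constructed a Laurent phenomenon algebra $\mc{LM}_n$ whose clusters of circular minors are positivity tests for response matrices. They conjectured that these clusters, the maximal weakly separated sets of circular pairs, and the minimal positivity tests all coincide. We prove this for every $n$, where a minimal test is one of least cardinality and tests are applied to complex matrices. If minimality is instead taken under inclusion, we show that the conjecture fails for $n\ge6$. We also prove their conjecture that two Grassmann-Pl\"ucker relations suffice to reach every cluster of circular minors.
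\end{abstract}

\tableofcontents

\section{Introduction}

The response matrices of well-connected circular planar electrical networks with $n$ boundary vertices are the real symmetric matrices with zero row sums and positive \textit{circular minors} \cite{CGV,CIM}. There are exponentially many circular minors, but Kenyon-Wilson \cite{KW} found a \textit{positivity test} that inspects only $N=\binom n2$ of them. Alman-Lian-Tran \cite{ALT} made such a test the initial cluster $\mc D_n$ of a Laurent phenomenon (LP) algebra $\mc{LM}_n$, in the sense of Lam-Pylyavskyy \cite{LP}. Their main theorem on this algebra says that it is the polynomial ring in the matrix entries, and that each of its clusters of circular minors is a positivity test.

This leaves open which sets of minors are clusters, and whether there are other efficient tests. Conjecture 4.3.4 of \cite{ALT} proposes an answer through a version of the weak separation of Leclerc-Zelevinsky \cite{LZ}. That paper reports a computer check for $n\le6$, bounds the size of a weakly separated set by $N$, and treats clusters of solid minors. More recently, Bychkov-Guterman-Kazakov \cite{BGK} realized the initial cluster inside $\mathrm{Gr}(n-1,2n)$ and related $\mc{LM}_n$ to the grove algebra. To our knowledge the conjecture has remained open. We prove the following, for all $n\ge4$.

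\begin{theorem}\label{main}
For a set $T$ of circular minors, the following are equivalent.
\begin{itemize}
\item[$\mathsf S$:] $T$ is an inclusion-maximal pairwise weakly separated set.
\item[$\mathsf C$:] $T$ is a cluster of $\mc{LM}_n$.
\item[$\mathsf P$:] $T$ is a positivity test of least possible cardinality.
\item[$\mathsf R$:] $T$ is a positivity test for real matrices, $|T|=N$, and each matrix entry is a rational function of the members of $T$.
\end{itemize}
In particular, every such set has $N$ elements.
\end{theorem}

Our second theorem is Conjecture 4.2.18 of \cite{ALT}. The two relations it mentions are recalled in \S\ref{prelim}.

\begin{theorem}\label{reach}
Every cluster of $\mc{LM}_n$ made of circular minors is obtained from $\mc D_n$ by mutations whose exchange relations have the form \eqref{P1} or \eqref{P2}.
\end{theorem}

Two conventions in $\mathsf P$ are not spelled out in \cite{ALT}. The first is the meaning of ``minimal.'' The next result shows that it has to refer to cardinality, and that $N$ cannot be lowered even with arbitrary polynomials.

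\begin{theorem}\label{size}
\begin{enumerate}
\item[(a)] The set of response matrices of well-connected networks cannot be defined by fewer than $N$ strict polynomial inequalities in the off-diagonal entries.
\item[(b)] For $n\ge6$ there is an inclusion-minimal positivity test with $N+1$ elements.
\end{enumerate}
\end{theorem}

The second is the ground field. As in Scott's work on Grassmannians \cite[\S8]{Scott}, a test is applied to complex matrices and certifies that all the minors are real and positive. If only real matrices are allowed, we still prove $\mathsf S\Leftrightarrow\mathsf C\Rightarrow\mathsf P$ and the failure of the inclusion-minimal version. In that setting we obtain $\mathsf P\Rightarrow\mathsf S$ only under the rationality assumption in $\mathsf R$, and we do not know whether it can be dropped.

Our combinatorial arguments rest on theorems of Oh-Postnikov-Speyer \cite{OPS} and Oh-Speyer \cite{OS} about ordinary weak separation. Purity theorems for other kinds of symmetry are due to Karpman \cite{Karpman} and Danilov-Karzanov-Koshevoy \cite{DKK}. To recover weak separation from algebra, we adapt the Poisson form of the quasi-commutation criterion of \cite{LZ} to symmetric matrices. The proof of Theorem \ref{size}(a) is a concrete case of Br\"ocker's method of fans \cite{ABR}.

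The paper is arranged as follows. In \S\ref{prelim} we encode circular minors as Pl\"ucker coordinates on $\mathrm{Gr}(n,2n)$. In \S\ref{ws} we show that maximal weakly separated sets have size $N$ and are connected by flips. Positivity tests are classified in \S\ref{tests}, and clusters in \S\ref{lp}. Appendix \ref{app} removes one unwanted type of flip, as needed for Theorem \ref{reach}.

\section{Preliminaries: Circular Minors and Pl\"ucker Coordinates}\label{prelim}

A symmetric $n\times n$ matrix $M$ with zero row sums is determined by its $N$ off-diagonal entries. Let $\mc A$ be the polynomial ring over $\C$ in these entries. A \textbf{circular pair} $(P;Q)=(p_1,\dots,p_k;q_1,\dots,q_k)$ consists of distinct indices with $p_1,\dots,p_k,q_k,\dots,q_1$ in cyclic order. Its \textbf{circular minor} is $\det M(P;Q)=\det(M_{p_iq_j})$. For $k\ge1$ this is the determinant of a matrix of distinct variables, so it is irreducible. Let $\Omega$ be the set of real $M$ with all circular minors positive.

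\begin{defn}
A set $T$ of circular minors is a \textbf{positivity test} if every complex $M$ at which all members of $T$ are real and positive lies in $\Omega$. It is a \textbf{real positivity test} if this holds for every real $M$.
\end{defn}

A pair is \textbf{solid} if $P$ and $Q$ are arcs. It is \textbf{frozen} if, in addition, each of the two gaps between them contains at most one index. These are the pairs called maximal in \cite{ALT}. For $n=2m+1$ there are $n$ frozen minors of degree $m$. For $n=2m$ there are $m$ of degree $m$ and $m$ of degree $m-1$. In both cases their degrees add up to $N$.

With superscripts denoting deleted rows and columns of a square or almost square matrix, the two relations of \cite{ALT} are
\begin{align}
\Delta^{a,c}\Delta^{b,d}&=\Delta^{a,d}\Delta^{b,c}+\Delta^{ab,cd}\Delta^{\emptyset,\emptyset},\tag{P1}\label{P1}\\
\Delta^{b,\emptyset}\Delta^{ac,d}&=\Delta^{a,\emptyset}\Delta^{bc,d}+\Delta^{c,\emptyset}\Delta^{ab,d}.\tag{P2}\label{P2}
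\end{align}

\begin{defn}
An \textbf{alternation} of $v\in\Z^n$ is a cyclically ordered quadruple $a,b,c,d$ with $v_a,v_c>0>v_b,v_d$. A vector with no alternation is \textbf{tame}. Let $\mc P$ be the set of tame vectors in $\{-1,0,1\}^n$ with sum zero. Two vectors $x,y\in\mc P$ are \textbf{compatible} if $x-y$ and $x+y$ are tame.
\end{defn}

The map $(P;Q)\mapsto x=\mathbf 1_P-\mathbf 1_Q$ identifies circular pairs with $\mc P$. We write $\Delta_x$ for the minor and $|x|=|P|$ for its size. Thus $\Delta_0=1$, and $\Delta_x=\Delta_{-x}$ for symmetric $M$. The constant $\Delta_0$ is never counted as a member of a test or a cluster.

In \cite{ALT}, pairs $(P;Q)$ and $(P';Q')$ are weakly separated if $P\cup P'$ is weakly separated from $Q\cup Q'$ and $P\cup Q'$ is weakly separated from $Q\cup P'$. Here sets $I,J$ are \textbf{weakly separated} when $\mathbf 1_I-\mathbf 1_J$ is tame. For the corresponding vectors $x,y$, the sum $x+y$ is positive exactly on $(P\cup P')\setminus(Q\cup Q')$ and negative exactly on $(Q\cup Q')\setminus(P\cup P')$, and similarly for $x-y$. So weak separation of circular pairs is compatibility.

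Now take the $2n$ positions $1<\bar1<2<\bar2<\dots<n<\bar n$, and call $\{i,\bar i\}$ the $i$-th \textbf{block}. For $x\in\mc P$ define the $n$-set
\[I(x)=\{i: x_i\ge0\}\cup\{\bar i:x_i=1\}.\]
For any set $J$ of positions let $\wt(J)_i=|J\cap\{i,\bar i\}|-1$, so that $\wt I(x)=x$. If $J$ and $J'$ are weakly separated, then $\wt J-\wt J'$ is tame. Conversely, $I(x)$ and $I(y)$ are weakly separated if $x-y$ is tame.

For any square matrix $M$, symmetric or not, let $V(M)$ be the $n\times2n$ matrix with columns
\[v_i=e_i,\qquad v_{\bar i}=\sum_j(-1)^{s(i,j)}M_{ij}e_j,\]
where $s(i,j)$ counts the unbarred positions strictly between $\bar i$ and $j$. Write $p_J$ for the maximal minor on the columns $J$. Up to sign, $p_J(V(M))$ is the minor of $M$ with rows $\{i:\bar i\in J\}$ and columns $\{j:j\notin J\}$. By \cite[Proposition 5.2]{Post}, each term of this minor carries the sign $(-1)^{\text{crossings}}$ of its chord diagram. Hence
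\begin{equation}\label{pl}
p_{I(x)}(V(M))=\Delta_x(M)\qquad(x\in\mc P).
\end{equation}

By a \textbf{family} we mean a pairwise weakly separated set of $n$-subsets of the $2n$ positions.

\begin{theorem}[{\cite{Scott}, \cite{OPS}, \cite[Proposition 1.1, Theorem 1.2]{OS}}]\label{known}
Every maximal family has $n^2+1$ members. If a maximal family contains $H\alpha\beta$, $H\beta\gamma$, $H\gamma\delta$, $H\delta\alpha$ and $H\alpha\gamma$, with $\alpha,\beta,\gamma,\delta\notin H$ in cyclic order, then replacing $H\alpha\gamma$ by $H\beta\delta$ gives a maximal family. Any two maximal families are joined by a sequence of such \textbf{square moves} that never removes a member common to both.
\end{theorem}

\section{Weak Separation}\label{ws}

\subsection{Purity}

\begin{defn}
A \textbf{collection} is a set $\mc C\subset\mc P$ with $\mc C=-\mc C$ in which all differences are tame.
\end{defn}

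Maximal collections contain $0$. After discarding $0$ and identifying $x$ with $-x$, they are the sets satisfying $\mathsf S$.

Let $\mc F\subset\mc P$ be the set of frozen vectors. These are the weights of the $2n$ cyclic intervals of length $n$. An interval is weakly separated from every set, so every maximal collection contains $\mc F$. Let $K_i$ be the interval of length $n$ that starts at $\bar i$, and put $K_i^\flat=K_i-\bar i+i$. Then $K_i^\flat=I(\wt K_i)\in I(\mc F)$.

\begin{lemma}\label{normal}
A maximal family containing $I(\mc F\cup\{0\})$ consists of $K_1,\dots,K_n$ and sets $I(x)$ with $x\in\mc P$.
\end{lemma}
\begin{proof}
The intervals $K_i$ lie in every maximal family. Suppose that a member $J\ne K_i$ contains $\bar i$ but not $i$. Choose $\alpha\in K_i\setminus J$ and $\beta\in J\setminus K_i$. Then $i,\bar i,\alpha,\beta$ are in cyclic order, with $i,\alpha\in K_i^\flat\setminus J$ and $\bar i,\beta\in J\setminus K_i^\flat$. This is impossible. So every other member $J$ contains $i$ whenever it contains $\bar i$. Its weight is tame because $J$ is weakly separated from $I(0)$, and $J=I(\wt J)$.
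\end{proof}

\begin{theorem}\label{pure}
If $\mc C$ is a maximal collection, then $\widehat{\mc C}=I(\mc C)\cup\{K_1,\dots,K_n\}$ is a maximal family. Hence $|\mc C|=2N+1$, and every set satisfying $\mathsf S$ has $N$ elements.
\end{theorem}
\begin{proof}
Extend $\widehat{\mc C}$ to a maximal family. By Lemma \ref{normal}, an added set is $I(x)$ for some $x\in\mc P$, and $x-z$ is tame for all $z\in\mc C$. Since $\mc C=-\mc C$ and $2x$ is tame, $\mc C\cup\{\pm x\}$ is a collection. So $x\in\mc C$ and nothing was added. Finally, $n^2+1-n=2N+1$.
\end{proof}

\subsection{Flips}

Given $h\in\Z^n$, write $[st]=h+e_s+e_t$. Let $a,b,c,d$ be in cyclic order. Suppose that a maximal collection $\mc C$ contains $[ac]\ne0$ and the four \textbf{sides} $[ab],[bc],[cd],[ad]$. Then $\widehat{\mc C}$ admits a square move replacing $I([ac])$ by $I([bd])$.

The sum of any two of these five vectors has an odd entry, so none is the negative of another. The negatives of the five vectors form a configuration of the same kind, which the move has not touched. We may therefore make a second square move at $-[ac]$. The result is the maximal collection
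\[(\mc C\setminus\{\pm[ac]\})\cup\{\pm[bd]\},\]
which we call a \textbf{flip} of $\mc C$. Frozen vectors are never flipped, as $[ac]-[bd]$ is not tame. By \eqref{pl} and the three-term Pl\"ucker relation,
\begin{equation}\label{exch}
\Delta_{[ac]}\Delta_{[bd]}=\Delta_{[ab]}\Delta_{[cd]}+\Delta_{[ad]}\Delta_{[bc]}.
\end{equation}

\begin{lemma}\label{sums}
If all six vectors $[st]$ with distinct $s,t\in\{a,b,c,d\}$ lie in $\mc P$, then the sum of any two of them is tame.
\end{lemma}
\begin{proof}
Let $\sigma=2h+e_a+e_b+e_c+e_d$. At each of $a,b,c,d$ the entry of $h$ is $0$ or $-1$. So each nonzero entry of such a sum has the sign of the corresponding entry of $\sigma$, and it is enough to show that $\sigma$ is tame. An alternation of $\sigma$ has two positive and two negative positions. We can choose distinct $s,t\in\{a,b,c,d\}$ that include its positive positions in $\{a,b,c,d\}$ and avoid its negative ones. It is then an alternation of $[st]$, a contradiction.
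\end{proof}

The six minors in \eqref{exch} are minors of the submatrix whose rows and columns are the positive and negative positions of $\sigma$. If $a,b,c,d$ comprise two rows and two columns, then \eqref{exch} is \eqref{P1}. If they comprise three of one kind and one of the other, it is \eqref{P2}. If all four are of the same kind, we call the flip \textbf{pure}.

\begin{theorem}\label{conn}
Any two maximal collections containing a collection $\mc B$ are joined by flips through maximal collections containing $\mc B$.
\end{theorem}
\begin{proof}
We may assume $\mc B\supset\mc F\cup\{0\}$, and we use downward induction on $|\mc B|$. There is nothing to prove if $\mc B$ is maximal. Otherwise, consider the graph of flips on the maximal collections containing $\mc B$. Let $x\in\mc P\setminus\mc B$ be such that $x-z$ is tame for all $z\in\mc B$. Then $\mc B\cup\{\pm x\}$ is a collection. By induction, the maximal collections containing it all lie in one component $\kappa(x)$ of the graph.

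Let $\mc C_1,\mc C_2\supset\mc B$ be maximal. Join $\widehat{\mc C}_1$ to $\widehat{\mc C}_2$ by square moves that keep $I(\mc B)$. The intermediate families need not be symmetric, but Lemma \ref{normal} applies to them. So each move replaces some $I(x)=H\alpha\gamma$ by some $I(x')=H\beta\delta$, with $x,x'\in\mc P\setminus\mc B$.

The positions $\alpha,\beta,\gamma,\delta$ lie in different blocks, since otherwise one of $I(x),I(x')$ would contain some $\bar i$ without $i$. Thus $x=[ac]$ and $x'=[bd]$ for suitable $h,a,b,c,d$, and the four other sets involved in the move are the images under $I$ of the four sides. By Lemma \ref{sums}, adjoining $x$, its sides, and their negatives to $\mc B$ gives a collection. Extend it to a maximal one and flip $x$. This shows that $\kappa(x)=\kappa(x')$.

Now take any $x\in\mc C_1\setminus\mc B$ and follow it along the sequence, passing to its replacement whenever it is removed. We end at an element of $\mc C_2\setminus\mc B$, and $\kappa$ never changes. So $\mc C_1$ and $\mc C_2$ lie in the same component.
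\end{proof}

\section{Positivity Tests}\label{tests}

\subsection{Tests from Weakly Separated Sets}

\begin{proposition}\label{param}
Let $B$ satisfy $\mathsf S$. Then $B$ is a positivity test, and every circular minor is a subtraction-free rational function of $B$. The resulting rational formulas for the entries define a map $\psi$, inverse to evaluation of $B$, which restricts to a diffeomorphism $\R_{>0}^N\to\Omega$.
\end{proposition}
\begin{proof}
Every $x\in\mc P$ lies in some maximal collection, which can be reached from $B$ by flips. Solving \eqref{exch} at each flip gives the first two claims. The off-diagonal entries are circular minors, so the $N$ members of $B$ generate the fraction field of $\mc A$ and are algebraically independent. The formulas are regular and positive on $\R_{>0}^N$, which gives the last claim.
\end{proof}

We fix one such $B$ and $\psi$ for the rest of this section.

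\begin{lemma}\label{closure}
A matrix in the closure of $\Omega$ with positive frozen minors lies in $\Omega$.
\end{lemma}
\begin{proof}
A solid pair can be enlarged to a frozen one by repeatedly adding a row and a column inside a gap with at least two indices. So every solid minor is a principal minor of a frozen submatrix, and that submatrix is totally nonnegative with positive determinant. The determinant of a totally nonnegative matrix is at most the product of any two complementary principal minors \cite{Pinkus}. Hence all solid minors are positive. Every circular minor is a minor of a block of $M$ indexed by two disjoint arcs. The contiguous minors of this block are solid, so the block is totally positive by Fekete's criterion \cite{Pinkus}.
\end{proof}

\begin{lemma}\label{frozen}
A real positivity test contains every frozen minor.
\end{lemma}
\begin{proof}
Let $f$ be frozen. Consider the point of $\R^N$ at which $f\in B$ is $0$ and the other members of $B$ are $1$. In \eqref{exch}, $f$ does not occur on the left, and it occurs in at most one term on the right. By induction along flips, every circular minor other than $f$ is a regular and positive function of $B$ at this point. Making $f$ slightly negative gives a real matrix whose only nonpositive circular minor is $f$.
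\end{proof}

\begin{lemma}\label{fan}
Let $f_1,\dots,f_m\in\mc A$ be real polynomials with $\Omega=\{M\text{ real}:f_1,\dots,f_m>0\}$. Then $m\ge N$. If $m=N$ and the $f_j$ are circular minors, then they are algebraically independent and $(f_1,\dots,f_N):\Omega\to\R_{>0}^N$ is proper.
\end{lemma}
\begin{proof}
Write each $f_j\circ\psi$ as a quotient of real polynomials in $b_1,\dots,b_N$. For generic $w\in\R^N$, each of these polynomials, and each denominator of $\psi$, has a unique term of largest $w$-weight. Let $c_jb^{a_j}$, with $a_j\in\Z^N$, be the quotient of the two leading terms for $f_j$. For $\epsilon\in\{\pm1\}^N$ and large $t$, the real matrix $\psi(\epsilon_1t^{w_1},\dots,\epsilon_Nt^{w_N})$ is defined, and there $f_j$ has the sign of $c_j\epsilon^{a_j}$. Taking $\epsilon=(1,\dots,1)$ shows that $c_j>0$.

If the $a_j$ did not span $\Z^N/2\Z^N$, some $\epsilon\ne(1,\dots,1)$ would satisfy $\epsilon^{a_j}=1$ for all $j$. The corresponding matrix would have all $f_j>0$, although a member of $B$ is negative there. So the $a_j$ span, and $m\ge N$.

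If $m=N$, the $a_j$ are linearly independent. Distinct monomials in the $f_j$ then have distinct leading monomials, so the $f_j$ are algebraically independent. For circular minors we may take the numerators and denominators to have positive coefficients. Then $w\mapsto(\log f_j(\psi(e^w)))_j$ stays within bounded distance of a continuous map $F$ that is linear on the cones of a complete fan. On each maximal cone the rows of $F$ are the vectors $a_j$, so $F$ is invertible there. Hence $|F(w)|\ge\eta|w|$ for some $\eta>0$, and properness follows.
\end{proof}

This proves Theorem \ref{size}(a). Together with Proposition \ref{param}, it also shows that $\mathsf S$ implies $\mathsf P$ and $\mathsf R$.

\subsection{Detecting Weak Separation}

\begin{proposition}\label{bounded}
If $x,y\in\mc P$ are not compatible, there is $u\in\mc A$ such that $u/(\Delta_x\Delta_y)$ is nonconstant and bounded on $\Omega$.
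\end{proposition}
\begin{proof}
Replacing $y$ by $-y$ if necessary, assume that $x-y$ is not tame. For functions of an $n\times2n$ matrix, let $E_{\alpha\beta}$ be differentiation along $v_\alpha\mapsto v_\alpha+tv_\beta$, and put
\[\{f,g\}=\sum_{\alpha\ne\beta}\sgn(\beta-\alpha)\,(E_{\alpha\beta}f)(E_{\beta\alpha}g).\]
This is a form of the standard Poisson bracket on the Grassmannian. We use only that it is a derivation in each argument. Writing $p_{I;\alpha\to\beta}$ for $p_I$ with $v_\beta$ substituted for $v_\alpha$, we have
\begin{equation}\label{br}
\{p_I,p_J\}=\sum_{\alpha\in I\setminus J,\ \beta\in J\setminus I}\sgn(\beta-\alpha)\,p_{I;\alpha\to\beta}\,p_{J;\beta\to\alpha}.
\end{equation}
Define $u(M)=\{p_{I(x)},p_{I(y)}\}(V(M))$, at first for arbitrary square matrices $M$.

\smallskip
\textit{Boundedness.} If $I$ and $J$ are weakly separated, the sign in \eqref{br} depends on only one of $\alpha,\beta$. By Cramer's rule, summing the unsigned terms over the other index gives $p_Ip_J$. So $\{p_I,p_J\}$ is a constant multiple of $p_Ip_J$.

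Let $\mc B$ be a maximal collection. By Theorem \ref{conn}, $p_{I(x)}$ and $p_{I(y)}$ are subtraction-free functions of the $p_{I(b)}$ with $b\in\mc B$. The chain rule gives constants $c_{bb'}$ with
\[\frac{u}{\Delta_x\Delta_y}=\sum_{b,b'\in\mc B}c_{bb'}\,\frac{\partial\log p_{I(x)}}{\partial\log p_{I(b)}}\,\frac{\partial\log p_{I(y)}}{\partial\log p_{I(b')}},\]
where the right side is evaluated at $p_{I(b)}=\Delta_b$. Logarithmic derivatives of subtraction-free functions are bounded on the positive orthant, so the ratio is bounded on $\Omega$. The formula also shows that $u$ does not involve the diagonal of $M$.

\smallskip
\textit{An evaluation.} Put $I=I(x)$ and $J=I(y)$. Let $\alpha_1,\alpha_2\in I\setminus J$ interlace $\beta_1,\beta_2\in J\setminus I$. Suppose that $v_{\alpha_2}$ is a nonzero multiple of $v_{\alpha_1}$, and $v_{\beta_2}$ of $v_{\beta_1}$. Then $p_I=0$, and only the four terms $(\alpha_i,\beta_j)$ of \eqref{br} survive. The product of minors changes sign when either $i$ or $j$ is changed. As the two pairs interlace, we get
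\begin{equation}\label{ev}
\{p_I,p_J\}=\pm2\,p_{I;\alpha_1\to\beta_1}\,p_{J;\beta_1\to\alpha_1}.
\end{equation}
This is nonzero if the columns are otherwise generic. Matrices that are row equivalent to some $V(M)$ are dense. So for every constant $c$, the polynomial $u-c\Delta_x\Delta_y$ is nonzero on square matrices.

\smallskip
It remains to show that it stays nonzero on symmetric matrices. Let $x,y$ correspond to $(P;Q)$ and $(P';Q')$. Every monomial of $u$ and of $\Delta_x\Delta_y$ has row degrees $\mathbf 1_P+\mathbf 1_{P'}$ and column degrees $\mathbf 1_Q+\mathbf 1_{Q'}$.

\textit{Case 1: $P\cap Q'$ or $Q\cap P'$ is empty.} By symmetry, say $Q\cap P'=\emptyset$, and put $Y=P\cap Q'$. View a monomial as a directed multigraph, with an arc $i\to j$ for each factor $M_{ij}$. Two monomials with the same degrees and the same undirected graph differ by reversing directed cycles. The vertices of such a cycle occur both as rows and as columns, so they lie in $Y$.

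Now $p_I$ uses no column in $Y$, and $p_J$ uses no row in $Y$. A term of \eqref{br} gives the first factor a column in $Y$ only if $\alpha\in Y$. It gives the second factor a row in $Y$ only if $\alpha=\bar i$ with $i\in Y$. So every monomial has at most one arc inside $Y$. There are no loops, hence no directed cycles, and setting $M_{ij}=M_{ji}$ causes no cancellation.

\textit{Case 2: there are $r\in P\cap Q'$ and $s\in Q\cap P'$.} The tame vectors $x$ and $-y$ are both positive at $r$ and negative at $s$. Along either arc from $r$ to $s$, each of them has its positive entries before its negative ones. Their sum is not tame, so one of these arcs contains $j$ before $i$ with $(x-y)_j<0<(x-y)_i$. After replacing $(x,y)$ by $(-y,-x)$ if necessary, which changes neither $x-y$ nor $\Delta_x\Delta_y$ on symmetric matrices, we have $x_j=-1$. This forces $x_i=0$, $y_i=-1$ and $y_j=0$.

Thus $i,\bar r\in I\setminus J$ interlace $j,\bar s\in J\setminus I$. The polynomial $u$ is linear in row $r$ and in row $s$. Set all entries of these two rows to zero except $M_{ri}$ and $M_{sj}$. Then \eqref{ev} applies, and shows that the coefficient of $M_{ri}M_{sj}$ in $u$ is
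\[\pm2\det M(P-r;Q-j)\,\det M(P'-s;Q'-i).\]
Rows $i$ and $j$ do not occur in $u$, so this is also the coefficient on symmetric matrices. It is a product of circular minors, hence nonzero. On the other hand, $\Delta_x\Delta_y$ does not involve $M_{ri}=M_{ir}$.
\end{proof}

\begin{defn}
A set $T$ of $N$ circular minors is a \textbf{Laurent set} if it contains the frozen minors and every element of $\mc A$ is a Laurent polynomial in $T$.
\end{defn}

\begin{corollary}\label{laurent}
Every Laurent set satisfies $\mathsf S$.
\end{corollary}
\begin{proof}
The members of $T$ are algebraically independent. So the Laurent formulas for the entries are unique, have real coefficients, and invert evaluation of $T$. They map $\R_{>0}^N$ onto a connected set $O$ of real matrices that contains $\Omega$. The subset $\Omega$ is open in $O$, and closed in $O$ by Lemma \ref{closure}. Hence $O=\Omega$.

If $\Delta_x,\Delta_y\in T$ with $x,y$ not compatible, Proposition \ref{bounded} now gives a nonconstant Laurent polynomial in $T$ that is bounded on $\R_{>0}^N$. No such Laurent polynomial exists. So $T$ is weakly separated, and it is maximal by Theorem \ref{pure}.
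\end{proof}

\subsection{Minimal Tests}

\begin{proposition}\label{mintest}
A set $T$ satisfying $\mathsf P$ or $\mathsf R$ is a Laurent set.
\end{proposition}
\begin{proof}
In either case $T=\{f_1,\dots,f_N\}$ is a real positivity test with $N$ elements. It contains the frozen minors by Lemma \ref{frozen}. Let $\varphi=(f_1,\dots,f_N):\C^N\to\C^N$. Its Jacobian determinant $D$ is nonzero by Lemma \ref{fan}. We claim that for complex $M$,
\begin{equation}\label{dagger}
D(M)\ne0\ \text{ and }\ \varphi(M)\in\R_{>0}^N\quad\Longrightarrow\quad M\in\Omega.
\end{equation}
Under $\mathsf P$ this holds by definition. Under $\mathsf R$ the map $\varphi$ is birational, hence injective on $\{D\ne0\}$. Since $M$ and its complex conjugate have the same image, $M$ is real, and the claim follows.

Let $g\in T$ be non-frozen, and suppose that $g$ does not divide $D$. The image of $\{g=0,\ D\ne0\}$ is then a dense constructible subset of a coordinate hyperplane. So there is $M_0$ with $g(M_0)=0$, $D(M_0)\ne0$, and all other members of $T$ positive. Using a local inverse of $\varphi$, move $g$ to a small positive value while fixing the other coordinates. By \eqref{dagger}, $M_0$ lies in the closure of $\Omega$. This contradicts Lemma \ref{closure}.

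So every non-frozen member of $T$ divides $D$. Now $D$ has degree $\sum_j\deg f_j-N$, and the frozen degrees add up to $N$. Therefore $D$ is a constant times the product of the non-frozen members. In particular, $\varphi$ is a local biholomorphism on $U=\{f_1\cdots f_N\ne0\}$.

By Lemma \ref{fan}, $\varphi:\Omega\to\R_{>0}^N$ is a proper local diffeomorphism, hence a covering map. It is bijective because $\Omega$ is connected. By \eqref{dagger}, each point of $\R_{>0}^N$ therefore has exactly one complex preimage. The orthant is Zariski dense, so $\varphi$ is birational.

Write an element of $\mc A$ as $G(f)/H(f)$, with $G,H$ coprime polynomials. Suppose that $H$ has an irreducible factor $\Pi$ that is not a multiple of a variable. By algebraic independence, $\Pi(f)$ is not a constant times a monomial in the $f_j$. So it vanishes on a hypersurface that meets $U$. The map $\varphi$ sends this hypersurface into $\{G=\Pi=0\}$, which has codimension at least two. This is impossible for a local biholomorphism. Hence $H$ is a monomial.
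\end{proof}

\begin{proof}[Proof of Theorem \ref{size}(b)]
For $1\le i<j\le6$ let $x_{ij}=e_i+e_j-e_5-e_6\in\mc P$. The sum of two such vectors is tame. Their difference is tame exactly when the corresponding chords of a hexagon do not cross. So there is a set $B'$ satisfying $\mathsf S$ that contains the minors of $x_{12},x_{16},x_{13},x_{14},x_{15}$.

Form $T$ from $B'$ by removing $\Delta_{x_{15}}$ and adding $\Delta_{x_{25}}$ and $\Delta_{x_{26}}$. Then $|T|=N+1$. The identity
\[\Delta_{x_{15}}\Delta_{x_{26}}=\Delta_{x_{12}}+\Delta_{x_{16}}\Delta_{x_{25}}\]
shows that positivity of $T$ implies positivity of $B'$, so $T$ is a test. Each of the chords $13,14$ crosses each of $25,26$, so no $N$-element subset of $T$ is weakly separated. By Proposition \ref{mintest} and Corollary \ref{laurent}, no proper subset of $T$ is a test.
\end{proof}

The same set $T$ contains an inclusion-minimal \textit{real} test. That test has at least $N$ elements, so it too is not weakly separated.

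\section{The LP Algebra $\mc{LM}_n$}\label{lp}

We use the following facts from \cite{LP}. Cluster variables are taken up to nonzero scalars, and a cluster includes the frozen variables. In a seed, each mutable variable $X$ has an exchange polynomial $F$. This is an irreducible polynomial in the other variables that is not divisible by a mutable variable. Mutation replaces $X$ by $F/(mX)$, where $m$ is a monomial in the other mutable variables. By the Laurent phenomenon \cite[Theorem 5.1]{LP}, every element of the algebra is a Laurent polynomial in any cluster, with no frozen variable in the denominator.

From \cite[\S4.2]{ALT} we need only two facts. The initial cluster $\mc D_n$ consists of $N$ circular minors, and its frozen variables are the frozen minors. Moreover, $\mc{LM}_n=\mc A$ \cite[Theorem 4.2.17]{ALT}. It follows that
\begin{equation}\label{cl}
\text{every cluster of }\mc{LM}_n\text{ made of circular minors is a Laurent set.}
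\end{equation}

\begin{lemma}\label{mut}
Let $T$ be a cluster of $\mc{LM}_n$ satisfying $\mathsf S$. Then every flip of $T$ is a mutation, with exchange relation \eqref{exch}.
\end{lemma}
\begin{proof}
Write \eqref{exch} as $XY=G$, with $X\in T$. The four sides are distinct up to sign. So $G$, as a polynomial in $T\setminus\{X\}$, is a sum of two coprime squarefree monomials, and it is irreducible.

Mutation at $X$ gives $X'=F/(mX)$. The element $Y=GmX'/F$ of $\mc{LM}_n$ is a Laurent polynomial in the new cluster, with only mutable variables in the denominator. Hence $F$ divides $G$, and $F=G$ up to a scalar. Then $X'=Y/m$ lies in $\mc A$. Since $Y$ is irreducible and is not a multiple of a member of $T$, we have $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{param} and Lemma \ref{fan}, $\mathsf S$ implies $\mathsf P$ and $\mathsf R$. By Proposition \ref{mintest} and \eqref{cl}, each of $\mathsf P$, $\mathsf R$, $\mathsf C$ implies that $T$ is a Laurent set. So each implies $\mathsf S$, by Corollary \ref{laurent}. In particular, $\mc D_n$ satisfies $\mathsf S$. Every other set satisfying $\mathsf S$ is reached from $\mc D_n$ by flips, by Theorem \ref{conn}, and is therefore a cluster by Lemma \ref{mut}.
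\end{proof}

\begin{proof}[Proof of Theorem \ref{reach}]
A cluster of circular minors satisfies $\mathsf S$, so it is reached from $\mc D_n$ by flips. By Proposition \ref{nopure} below, we may assume that none of them is pure. By Lemma \ref{mut}, each is then a mutation of the form \eqref{P1} or \eqref{P2}.
\end{proof}

\appendix
\section{Removing Pure Flips}\label{app}

Write $\mc C\sim\mc C'$ if two maximal collections are joined by flips that are not pure.

\begin{proposition}\label{nopure}
If $\mc C'$ is a pure flip of $\mc C$, then $\mc C\sim\mc C'$.
\end{proposition}

The idea is to place the pure flip in a pentagon of flips whose other four members are not pure. We first sharpen Theorem \ref{conn}.

\begin{lemma}\label{aim}
Let $\mc C$ be a maximal collection and $u\in\mc P$. There is a sequence of flips from $\mc C$ to a collection containing $u$, each of which removes a pair $\pm z$ that is not compatible with $u$.
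\end{lemma}
\begin{proof}
Let $\mc B$ consist of the members of $\mc C$ compatible with $u$. If $u\notin\mc C$, Theorem \ref{conn} gives flips that keep $\mc B$ and lead to a collection containing $u$. Follow them until one creates a vector compatible with $u$. Then start again with the enlarged $\mc B$.
\end{proof}

Let the pure flip replace $[ac]$ by $[bd]$. After negating, we may assume $h_a=h_b=h_c=h_d=0$. Let $Q$ be the set of negative positions of $h$. Both minors have size $k=|Q|\ge2$. We argue by induction on $k$.

By Lemma \ref{sums}, $a,b,c,d$ lie in one gap $\Gamma$ of $Q$. Rotate the labels so that $\Gamma$ is an initial segment of $[n]$. Exchanging $\mc C$ and $\mc C'$ if necessary, assume $a<b<c<d$. Put
\[\Sigma=\{[ab],[bc],[cd],[ad],[ac]\}.\]
For any maximal collection $\mc C\supset\Sigma$, let $\mc C'$ be its flip at $[ac]$. Let $Z$ be the set of members of $\mc C$ whose negative positions are exactly $Q$. The positive positions of each $z\in Z$ lie in $\Gamma$, because $z+[ac]$ is tame. Call a vector $g$ \textbf{grounded} if $g+e_s,\,g+e_{s'}\in Z$ for distinct $s,s'\in\Gamma$, and $g+e_{q'}\in\mc C$ for some $q'\in Q$.

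We use the plabic tiling of $\widehat{\mc C}$; see \cite[\S\S9, 11]{OPS} and \cite[\S4]{OS}. Number the positions $1,\dots,2n$, and place each set $J\in\widehat{\mc C}$ at $\sum_{\alpha\in J}(\alpha,\alpha^2)$. For a fixed $(n-1)$-set $K$, the members $K+\alpha$ span a \textit{white face} if there are at least three of them. Likewise, for a fixed $(n+1)$-set $L$, the members $L-\alpha$ span a \textit{black face}. We call $\alpha$ the label of the vertex in that face. The faces subdivide the polygon whose vertices are the cyclic intervals, and each interior edge separates a white face from a black one. Each boundary edge has some $K_i$ as an endpoint, so edges between members of $Z$ are interior.

Call the edge joining the extreme labels of a face \textit{long}, and the other edges \textit{short}. A white face lies above its short edges and below its long edge. A black face does the opposite. If a vertex can be flipped, the four triangles it forms with consecutive sides surround it and lie in faces of alternating colors. So its neighbors in the tiling are exactly its four sides.

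In particular, suppose that a flip of $\mc C$ keeps $\Sigma$ and produces $\mc C_1$. Then $\pm[ac]$ is not among its sides, so the same flip takes $\mc C'$ to $\mc C_1'$. By the induction hypothesis,
\begin{equation}\label{transfer}
\text{if this flip is not pure, or removes a minor of size less than $k$, then }\ \mc C\sim\mc C'\iff\mc C_1\sim\mc C_1'.
\end{equation}

The two black faces at $[ac]$ are $F_0$, which contains $[cd],[ad],[ac]$, and $F_1$, which contains $[bc],[ac],[ab]$.

\begin{lemma}\label{top}
There is a black face $F\ne F_1$ whose vertices in $Z$ are $\ell-e_{r_1},\dots,\ell-e_{r_m}$, where $m\ge3$ and $r_1<\dots<r_m$, and all the vectors $\ell-e_{r_j}-e_{r_{j+1}}$ are grounded.
\end{lemma}
\begin{proof}
Suppose that a black face has two vertices in $Z$, with labels $\bar r<\bar r'$. Then every vertex with a label $\alpha$ between them lies in $Z$. Indeed, such a vertex contains $\bar r$ and $\bar r'$ but misses $\alpha$ and the blocks of $Q$. So it is not an interval, and it equals $I(z)$ for some $z\in\mc C$. If $\alpha$ were unbarred, its block would be empty and $z$ would have an alternation. Thus $\alpha$ is barred and $z\in Z$.

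Start at $F_0$, which has at least three vertices in $Z$. Consecutive vertices in $Z$ are joined by short edges. Consider the white face above such an edge, with underlying set $K$. A vertex of this face outside $Z$ is either $K+q'$ or $K+\bar q'=K_{q'}$, for some $q'\in Q$. In the second case $K+q'=K_{q'}^\flat$ is also a vertex. So either $\wt K$ is grounded, or all vertices of the white face lie in $Z$. In the latter case, cross its long edge. This is also the long edge of the black face above it, so that face has all its vertices in $Z$. We repeat the procedure from there.

Every step crosses an edge upward. For convex polygons with disjoint interiors, the relation of lying above has no cycles \cite{GY}. So the walk stops, at a face $F$ for which all the vectors in question are grounded. Finally, one can walk upward from $F_1$ to $F_0$, through the white face containing $[ac],[bc],[cd]$. Hence $F\ne F_1$.
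\end{proof}

\begin{lemma}\label{small}
Let $g$ be grounded, witnessed by $s,s',q'$. Let $q\in Q-q'$ and $u=g+e_q$. Suppose that $w\in\mc C$ has negative positions $Q-q$ and $w_q=0$. Let $z\in\mc P$ be compatible with $g+e_s$, $g+e_{s'}$, $g+e_{q'}$ and $w$. If $z_q=0$ or $|z|\ge k$, then $z-u$ and $z+u$ are tame.
\end{lemma}
\begin{proof}
The hypotheses are unchanged by $z\mapsto-z$, so it is enough to treat $E=z-u$. Suppose that $E$ has an alternation. For $t\in\{s,s',q'\}$, the vector $E+e_q-e_t=z-(g+e_t)$ is tame. One of these three values of $t$ avoids both positive positions of the alternation. So every alternation of $E$ has $q$ as a negative position. Thus $z_q=-1$, and $|z|\ge k$.

Suppose that $z_r=-1$ for some $r\notin Q$. Since $|z|>|w|$, there is a position where both $z$ and $z-w$ are positive. It lies on one of the two open arcs between $q$ and $r$. Both vectors are tame and are negative at $q$ and $r$, so neither has a positive entry on the other arc. As $u$ and $w$ have the same negative positions, $E$ has no positive entry on that arc either. We may therefore replace $q$ by $r$ in an alternation of $E$, contradicting the previous paragraph.

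Hence the negative positions of $z$ are exactly $Q$. Its positive positions lie in $\Gamma$, since $z+g+e_s$ is tame. So $E$ consists of a vector supported in $\Gamma$, together with an entry $-1$ at $q$. The tame vector $z-(g+e_{q'})$ is the same, with that entry moved to $q'$. Both $q$ and $q'$ lie outside the arc $\Gamma$, so $E$ is tame as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nopure}]
Suppose that $\mc C\not\sim\mc C'$ for some $\mc C\supset\Sigma$. Choose such a $\mc C$, and $q\in Q$, to maximize the number $\mu$ of vectors $w\in\mc C$ with negative positions $Q-q$ and $w_q=0$. A grounded vector exists by Lemma \ref{top}, so $\mu\ge1$. Fix one such $w$.

We claim that $g+e_q\in\mc C$ for every grounded $g$. Suppose not, and put $u=g+e_q$. Lemma \ref{small} with $z=0$ shows that $u\in\mc P$. The same lemma shows that $u$ is compatible with $g+e_s$, $g+e_{s'}$ and $w$, and it is visibly compatible with $g+e_{q'}$. The flips of Lemma \ref{aim} therefore keep these four vectors. By Lemma \ref{small}, they remove only vectors $z$ with $|z|<k$ and $z_q\ne0$. So they keep $\Sigma$ and increase $\mu$. By \eqref{transfer} the result is still a counterexample, contrary to our choice.

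Take $F$ as in Lemma \ref{top}, and let $y=\ell-e_{r_j}$ with $1<j<m$. By the claim, $\mc C$ contains
\[\ell-e_{r_{j-1}},\qquad \ell-e_{r_{j+1}},\qquad y-e_{r_{j-1}}+e_q,\qquad y-e_{r_{j+1}}+e_q.\]
These are the sides of a flip at $y$ on the indices $r_{j-1},r_j,r_{j+1},q$. This flip is not pure, and it increases $\mu$. So $y\in\Sigma$, by \eqref{transfer} and our choice of $\mc C$.

The vertex $y$ has only two neighbors in $Z$, and both lie on $F$. Since $[ac]$ has four neighbors in $Z$, $y$ is a side of $[ac]$, and $[ac]$ lies on $F$. Hence $F=F_0$. The long edge of $F_0$ joins $[cd]$ to $[ac]$, and we have just seen that all its other vertices lie in $\Sigma$. So $(r_1,\dots,r_m)=(a,c,d)$. Thus $h+e_a$ and $h+e_d$ are grounded, and the claim gives $[aq],[dq]\in\mc C$.

Now $\mc C$ contains the five sides of the pentagon $a,b,c,d,q$ and its diagonals $[ac],[ad]$. The four flips
\[[ad]\to[cq],\qquad[ac]\to[bq],\qquad[cq]\to[bd],\qquad[bq]\to[ad]\]
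take $\mc C$ to $\mc C'$. Each involves the column $q$ and three rows, so none is pure. This contradiction completes the proof.
\end{proof}

\end{document}
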